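# Global well-posedness of the Bogoliubov–de Gennes equations for all locally integrable repulsive power laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikter, Sok and Solovej proved that the Bogoliubov–de Gennes equations in $\mathbb R^3$ are globally well posed in energy space when $V^2\le C(1-\Delta)$. This allows $V=|x|^{-a}$ for $a\le1$. Dong extended the range to $a<2$. We prove global well-posedness for all $0<a<3$, the whole range in which the direct term is defined. We also treat every interaction in $L^p+L^\infty$ with $p>3/2$, of either sign. In all cases the flow is locally Lipschitz in the energy norm.

## 1. The result

The one-particle space is $L^2(\mathbb R^3;\mathbb C^n)$ with $n\ge1$. Spin indices are suppressed. The interaction $V$ is real and even. For an operator $A$ with kernel $A(x,y)$, write $\bar A$, $A^T$ and $\rho_A$ for its conjugate, transpose and density. Put
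$$\Pi(A)(x,y)=V(x-y)A(x,y),\qquad \mathcal V(\gamma)=V*\rho_\gamma-\Pi(\gamma),$$
$$\mathsf h_0=-\Delta_x-\Delta_y,\qquad \mathsf h=\mathsf h_0+V(x-y).$$
The Bogoliubov–de Gennes equations are
$$\begin{aligned}i\dot\gamma&=[-\Delta+\mathcal V(\gamma),\gamma]+\Pi(\alpha)\alpha^*-\alpha\Pi(\alpha)^*,\\ i\dot\alpha&=\mathsf h\alpha+\mathcal R,\qquad \mathcal R=\mathcal V(\gamma)\alpha+\alpha\overline{\mathcal V(\gamma)}-\Pi(\alpha)\bar\gamma-\gamma\Pi(\alpha),\end{aligned}\tag{1}$$
where $\gamma^*=\gamma$ and $\alpha^T=-\alpha$. The pair $(\gamma,\alpha)$ is a *state* if
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\-\bar\alpha&1-\bar\gamma\end{pmatrix}$$
satisfies $0\le\Gamma\le1$, and it is *pure* if $\Gamma^2=\Gamma$. Its energy is
$$E=\operatorname{tr}(-\Delta\gamma)+\frac12\iint V(x-y)\big(\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2+|\alpha(x,y)|^2\big)\,dx\,dy .$$

### Previous results

Benedikter, Sok and Solovej [1] proved global well-posedness for states of finite energy when $V^2\le C(1-\Delta)$. Dong [2] used dispersive estimates and the antisymmetry of $\alpha$ to treat positive potentials as singular as $|x|^{-2+\varepsilon}$; see also the account in [3, §1]. To my knowledge this is the best previous result. In both works $V$ is an infinitesimal form perturbation of $-\Delta$. The pseudo-relativistic equations were studied in [4].

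### Statement

We assume one of the following.

* **(A)** $V^2\le C(1-\Delta)$.
* **(B)** $V\in L^p+L^\infty$ for some $p>3/2$.
* **(C)** $V\in W^{1,\infty}$ outside every ball around $0$. In a punctured neighbourhood of $0$, $V$ is smooth, and for some $2\le a<3$ and $c>0$,
$$|\partial^jV(z)|\le C_j|z|^{-a-|j|}\ \text{ for all }j,\qquad -z\cdot\nabla V(z)\ge c|z|^{-a}.$$

In each case the negative part $V_-$ is infinitesimally form bounded. So $\mathsf h$ is defined as a form sum on
$$\mathcal Q=\{f\in H^1(\mathbb R^6):|V(x-y)|^{1/2}f\in L^2\}.$$
We set $\|f\|_{\mathcal Q}=\|(\mathsf h+\lambda_0)^{1/2}f\|_2$ with $\lambda_0$ large. Let $M=(1-\Delta)^{1/2}$, and let $\mathcal Y$ be the space of operators with $\|\gamma\|_{\mathcal Y}=\|M\gamma M\|_{\mathfrak S_1}<\infty$. The energy space is
$$\mathcal E=\{(\gamma,\alpha)\in\mathcal Y\times\mathcal Q:\gamma^*=\gamma,\ \alpha^T=-\alpha\}.$$
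Under (A) or (B), $\mathcal Q=H^1$ and $\mathcal E$ is the energy space of [1].

Let $\mathcal B$ be the space of bounded operators $H^1\to H^{-1}$. In all cases $\|f\otimes g\|_{\mathcal Q}\lesssim\|f\|_{H^1}\|g\|_{H^1}$; under (C), use $V\in L^1+L^\infty$ and $H^1\subset L^4$. Hence $\Pi:\mathcal Q\to\mathcal B$ and $\mathcal V:\mathcal Y\to\mathcal B$ are bounded. Elements of $\mathcal Y$ and $\mathcal Q$ act boundedly on $H^1$ and on $H^{-1}$. So the right side of (1) is continuous from $\mathcal E$ to $\mathcal B^2$.

A *solution* on an interval $I$ is a function in $C(I,\mathcal E)\cap C^1(I,\mathcal B^2)$ satisfying (1). It is *regular* if
$$[\mathcal V(\gamma),\gamma]\in L^1_{\rm loc}(I,\mathcal Y),\qquad \mathcal R\in L^1_{\rm loc}(I,\mathcal Q).$$

**Theorem.** *Assume (A), (B) or (C).*

1. *Every state in $\mathcal E$ is the initial value of a unique regular solution on $\mathbb R$.*
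2. *The solution is a state at all times, and it stays pure if it is pure initially. It conserves $\operatorname{tr}\gamma$ and $E$.*
3. *For every $T$, the solution map into $C([-T,T],\mathcal E)$ is Lipschitz on bounded sets of states in $\mathcal E$.*
4. *Under (A) or (B) every solution is regular, so uniqueness is unconditional.*

### What is new

The main new case is (C). Together with (B), it gives $V=\lambda|x|^{-a}$ for **all $0<a<3$ and $\lambda>0$**, with no smallness assumption. For $a>2$ this potential is not form bounded with respect to $-\Delta$. Case (B) needs no sign or smoothness condition. Under (A), existence, uniqueness and conservation are due to [1], and we add part 3.

The bound $a<3$ is optimal for (1) as written. If $a\ge3$, then $|x|^{-a}*\rho=\infty$ wherever a continuous density $\rho$ is positive. If also $n\ge2$, the smooth Slater state $\gamma=|\varphi\rangle\langle\varphi|\otimes1_{\mathbb C^n}$ has infinite energy. For $n=1$, cancellation between the direct and exchange terms might permit a reformulation for $a\ge3$. We do not address that question, the attractive inverse-square potential, or unconditional uniqueness under (C).

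### Method

First, we use $\gamma-\alpha\alpha^*$ as an unknown. This removes the terms that led the authors of [1] to doubt that a fixed-point argument could work in energy space.

Second, we prove a smoothing estimate that uses the size of the repulsive force. At distance $r$ the force is about $r^{-1-a}$, so it drives the momentum through any window of width $L$ in time $Lr^{1+a}$. For $a<3$ this gives dispersive estimates for $e^{-it\mathsf h}$ that lose less than half a derivative. We pay the loss twice, and the energy supplies one derivative.

## 2. Preliminaries

### A change of unknown

Put $\eta=\gamma-\alpha\alpha^*$. Since $\|\alpha\beta^*\|_{\mathcal Y}\lesssim\|\alpha\|_{\mathcal Q}\|\beta\|_{\mathcal Q}$, the map $(\gamma,\alpha)\mapsto\omega=(\eta,\alpha)$ is a bijection of $\mathcal E$, bi-Lipschitz on bounded sets. The second equation in (1) and the product rule in $\mathcal B$ give
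$$i\partial_t(\alpha\alpha^*)=[-\Delta,\alpha\alpha^*]+\Pi(\alpha)\alpha^*-\alpha\Pi(\alpha)^*+\mathcal R\alpha^*-\alpha\mathcal R^*.$$
Thus (1) is equivalent to
$$i\dot\eta=[-\Delta,\eta]+[\mathcal V(\gamma),\gamma]-\mathcal R\alpha^*+\alpha\mathcal R^*,\qquad i\dot\alpha=\mathsf h\alpha+\mathcal R.\tag{2}$$
We also note that
$$\mathcal R=\mathcal R_0-\mathcal R_0^T,\qquad \mathcal R_0=\mathcal V(\gamma)\alpha-\Pi(\alpha)\bar\gamma.\tag{3}$$

### Norms

The letter $\phi$ denotes either a function $\phi(x)$, viewed as an operator $\mathbb C\to L^2$, or a kernel $\phi(x,y)$. Accordingly let $\underline\phi(x)=|\phi(x)|$ or $\underline\phi(x)=\|\phi(x,\cdot)\|_{L^2}$. Put
$$\|\phi\|_m=\|\underline\phi\|_{L^m},\qquad \|\phi\|_{H^1_x}=\|M\phi\|_2,$$
and write $L^qL^m$ for the corresponding space-time norm. For kernels we also use
$$\|A\|_{Z_s}=\big\|\,\|A(y+z,y)\|_{L^2_y}\big\|_{L^s_z}=\|A^T\|_{Z_s}.$$
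Such mixed norms are standard for the bosonic equations; see [8]. By Hölder's and Minkowski's inequalities,
$$\|A\phi\|_2\le\|A\|_{Z_{m'}}\|\phi\|_m\qquad(m\ge2).\tag{4}$$

Let $\mathsf p=-i\nabla$ and $D=\nabla_x+\nabla_y$. The operator $D$ commutes with $e^{-it\mathsf h}$. Let $P_K$, $K=1,2,4,\dots$, be a smooth radial inhomogeneous Littlewood–Paley decomposition in $x$, and choose fattened projections $\tilde P_K$ with $\tilde P_KP_K=P_K$. In the coordinates $(z,y)$, $P_K$ is a convolution in $z$. So Bernstein's inequalities hold in both families of norms.

### Free Strichartz estimates

Call $(q,m)$ admissible if $2\le q\le\infty$ and $2/q+3/m=3/2$. For such pairs, $\|e^{it\Delta}f\|_{L^qL^m}\lesssim\|f\|_2$ [5]. By Minkowski's inequality this extends to Hilbert-space-valued $f$.

Apply this in the variable $x$. Apply it also in $z=x-y$, using $\mathsf h_0=-2\Delta_z-\frac12\Delta_X$ with $X=(x+y)/2$. Duality and the Christ–Kiselev lemma [6] then give, for $i\dot\beta=\mathsf h_0\beta+F$,
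$$\|\beta\|_{L^qL^m}+\|\beta\|_{L^qZ_m}\lesssim\|\beta(0)\|_2+\|F\|_{L^{\tilde q'}Z_{\tilde m'}}.\tag{5}$$
Here both pairs are admissible and $q>2$. The lemma applies because $\tilde q'\le2<q$.

## 3. Smoothing by a repulsive core

Assume (C). Integration along rays gives $V\gtrsim|z|^{-a}$ near $0$. Using a radially nonincreasing cutoff, write $V=U+W$, where $W\in W^{1,\infty}$ and
$$U\ge0,\qquad z\cdot\nabla U\le0,\qquad \operatorname{supp}U\subset B_1,\qquad U=V\text{ near }0.$$
Here $B_r$ is the ball of radius $r$ about $0$, and $U$ is smooth away from $0$. Fix
$$0<\delta\le\frac{3-a}{2a},\qquad \mu=\frac34(a-2)+a\delta,\qquad\text{so that }0<\mu\le\frac a4.\tag{6}$$
We also require $2\mu(1+2\mu)|z|^{-2}\le U/4$ near $0$. This is automatic if $a>2$, and holds for small $\delta$ if $a=2$.

An *$r$-bump* is a smooth function $\chi$ supported in $r/2\le|z|\le2r$ with $|\partial^j\chi|\lesssim r^{-|j|}$ for $|j|\le2$. Write $[u]_r=\|u\|_{L^2(\mathbb R\times B_r)}$.

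**Lemma 1.** *Let $H=-2\Delta+U$ and $u=e^{-itH}f$. For $0<r\le2$,*
$$[u]_r^2\lesssim r^{1+a/2}\|f\|_2^2,\tag{7}$$
$$[\nabla u]_r^2+r^{-a}[u]_r^2\lesssim r^{1+2\mu}\|(H+1)^{1/2}f\|_2^2.\tag{8}$$
*If $r\le1$, $\chi$ is an $r$-bump and $L\ge1/r$, then uniformly in $k\in\mathbb R^3$,*
$$\|1_{|\mathsf p-k|\le L}\,\chi u\|_{L^2(\mathbb R\times\mathbb R^3)}^2\lesssim Lr^{1+a}\|f\|_2^2.\tag{9}$$

**Proof.** Let $I_1=[0,4)$ and $I_N=[N^2,4N^2)$ for $N=2,4,\dots$. The functions $e^{-itH}1_{I_N}(H)f$ have essentially disjoint time-frequency supports. By Plancherel's theorem in $t$ and density, it suffices to treat $f=1_{I_N}(H)f$ with $\|f\|_2=1$.

*Step 1: a Morawetz estimate* (compare [9]). Let $\ell(z)=(r^2+|z|^2)^{1/2}$. Then $\nabla^2\ell\ge r^2\ell^{-3}$ and $\Delta^2\ell=-15r^4\ell^{-7}$. The virial identity reads
$$\frac d{dt}\operatorname{Im}\int\bar u\,\nabla\ell\cdot\nabla u=\int 4\nabla\bar u\cdot(\nabla^2\ell)\nabla u-\big(\Delta^2\ell+\nabla\ell\cdot\nabla U\big)|u|^2 .$$
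To justify it, multiply $\nabla\ell$ by a radial cutoff at scale $\epsilon$ that vanishes near $0$. The result is again a gradient, and $u$ is $H^2$ away from $0$, so the identity holds for it. For fixed $r$, the integrands near $0$ are bounded by $C(|\nabla u|^2+|z|^{-a}|u|^2)$, uniformly in $\epsilon$. Dominated convergence gives the time-integrated identity.

All terms on the right are nonnegative, and $\|\nabla u(t)\|_2\lesssim N$. Hence
$$\int_{\mathbb R}\int_{B_r}|\nabla u|^2+\big(r^{-2}+|z|^{-a}\big)|u|^2\lesssim Nr\qquad(r\le4).\tag{10}$$

For $0\le\varphi\in C_c^\infty(B_4)$, pair the equation with $\varphi u$ and take real parts. Plancherel's theorem in $t$ gives a number $e_\varphi\in\overline{I_N}$ with
$$\iint\varphi\,(2|\nabla u|^2+U|u|^2)=\iint(e_\varphi\varphi+\Delta\varphi)|u|^2.\tag{11}$$
Fix $0\le\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. If $N\ge2$, the choice $\varphi=\zeta(\cdot/r)$ and (10) give $N^2[u]_r^2\lesssim Nr$. For $N=1$ this is already in (10). Therefore
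$$\mathcal D(r):=[\nabla u]_r^2+(r^{-a}+N^2)[u]_r^2\lesssim Nr\qquad(r\le2).\tag{12}$$
Since $r^{-a}+N^2\ge Nr^{-a/2}$, this proves (7).

*Step 2: an Agmon-type estimate in the forbidden region.* Put $b=1+2\mu$ and $r_0=c_1N^{-2/a}$. For a small constant $c_1$, we have on $B_{2r_0}$
$$U\gtrsim|z|^{-a},\qquad 4N^2+b(b-1)|z|^{-2}\le U/2.$$
For $r\le r_0$ take $\varphi=\zeta(\cdot/r_0)\ell^{-b}$. Since $\Delta\ell^{-b}\le b(b-1)\ell^{-b-2}$,
$$\Delta\varphi\le b(b-1)|z|^{-2}\varphi+Cr_0^{-b-2}1_{B_{2r_0}}.$$
Thus (11) and (10) give
$$\iint\varphi\,(2|\nabla u|^2+\tfrac12U|u|^2)\lesssim Nr_0^{1-b}.$$
On $B_r$ we have $\varphi\gtrsim r^{-b}$, so $\mathcal D(r)\lesssim Nr(r/r_0)^{2\mu}$. For $r\ge r_0$ the same bound follows from (12). By (6), $r_0^{-2\mu}\lesssim N$. Hence $\mathcal D(r)\lesssim N^2r^{1+2\mu}$, which proves (8).

*Step 3: a positive commutator* (the method of Putnam and Kato [10]). If $r$ is bounded below, (9) follows from (7). So let $r$ be small.

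Let $\kappa\le1/8$ be a small constant, fixed below. By a partition of unity with $O(\kappa^{-3})$ elements, we may assume that $\chi$ is supported in $|z-z_0|\le\kappa r$, where $r/2\le|z_0|\le2r$. Replacing $L$ by $L/\kappa$, we may assume $\kappa rL\ge1$.

Write $\nabla U(z_0)=-Fe$ with $|e|=1$ and $F>0$. By (C), $F\gtrsim r^{-1-a}$. Taylor's formula gives, on the support of $\chi$,
$$U(z)=U(z_0)-Fe\cdot(z-z_0)+\Theta(z),\qquad \Theta(z)=\kappa^2r^{-a}\,\Phi\Big(\frac{z-z_0}{\kappa r}\Big).$$
Here $\Phi\in C_c^\infty(B_2)$, with derivatives bounded independently of $\kappa,r,z_0$.

Set $\sigma=e\cdot(\mathsf p-k)/L$ and $G=\arctan\sigma$. With $\langle s\rangle=(1+s^2)^{1/2}$,
$$i[-Fe\cdot z,G]=FL^{-1}\langle\sigma\rangle^{-2}.$$
The mean value theorem and Peetre's inequality give
$$\langle s\rangle\langle s+h\rangle\,|\arctan(s+h)-\arctan s|\le2|h|\langle h\rangle^2.$$
Expanding $\Theta$ in plane waves, we obtain
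$$\big\|\langle\sigma\rangle[\Theta,G]\langle\sigma\rangle\big\|\lesssim\int|\hat\Theta(\xi)|\frac{|\xi|}L\Big\langle\frac{|\xi|}L\Big\rangle^2d\xi\lesssim\frac{\kappa\, r^{-1-a}}L .$$
Fix $\kappa$ so that this norm is at most $F/(2L)$.

The function $v=\chi u$ solves $i\dot v=Hv+g$, where $g=4\nabla\chi\cdot\nabla u+2(\Delta\chi)u$. Since $G$ commutes with $\Delta$ and $\|G\|\le\pi/2$,
$$\frac d{dt}\langle v,Gv\rangle\ge\frac F{2L}\|\langle\sigma\rangle^{-1}v\|_2^2-\pi\|v\|_2\|g\|_2 .$$
By (12) and $a\ge2$, we have $\|v\|^2_{L^2_{t,z}}\lesssim r/N$ and $\|g\|^2_{L^2_{t,z}}\lesssim N/r$. Also $|\langle v,Gv\rangle|\lesssim1$. Integrating in time gives
$$\|\langle\sigma\rangle^{-1}v\|^2_{L^2_{t,z}}\lesssim L/F\lesssim Lr^{1+a}.$$
Since $|\sigma|\le1$ where $|\mathsf p-k|\le L$, this proves (9). ∎

## 4. The linear two-body flow

In this section time norms are taken over $[0,1]$.

**Proposition 2.** *Assume (C). Let $\beta=e^{-it\mathsf h}f$ with $\|f\|_{\mathcal Q}\le1$. Put $A=U(x-y)\beta$ and $Z=Z_{6/5}$. Then*
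$$\|P_KA\|_{L^2Z}\lesssim K^{-1/2-\delta},\qquad \|\nabla_yP_KA\|_{L^2Z}\lesssim K^{1/2-\delta}.\tag{13}$$
*With $q>2$ defined by $2/q=1-\delta/2$,*
$$\|P_K\beta\|_{L^qL^6}\lesssim K^{-(1+\delta)/2},\qquad\|\beta\|_{L^qL^\infty}\lesssim1.\tag{14}$$

**Proof.** Multiplication by $W(x-y)$ is bounded on $\mathcal Q$. By Duhamel's formula and Minkowski's inequality, we may therefore assume $W=0$.

Take the Fourier transform in $X$, with dual variable $P$. Then $\mathsf h$ becomes $H+|P|^2/2$, and $\mathsf p_x$ becomes $\mathsf p_z+P/2$. So Lemma 1 applies in each fibre with $k=-P/2$, and its estimates can be integrated in $P$.

Write $U=\sum_rU_r$ over dyadic $r\le1$, where $r^aU_r$ is an $r$-bump. At each time, $A=\sum_rU_r\beta$ converges in $Z_1$, because $U\in L^1$ and $U^{1/2}\beta\in L^2$.

*First bound in (13).* Use (8) for $f$ and (7) for $Df$. Since $\nabla_x=\nabla_z+D/2$ and $2\mu\le a/2$, Hölder's inequality on $|z|\le2r$ gives
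$$\|U_r\beta\|_{L^2Z}\lesssim r^{3/2+\mu-a/2},\qquad\|\nabla_x(U_r\beta)\|_{L^2Z}\lesssim r^{3/2+\mu-a}.$$
Apply Bernstein's inequality to the second bound, and take the geometric mean with weights $\frac12-\delta$ and $\frac12+\delta$. By (6),
$$\|P_KU_r\beta\|_{L^2Z}\lesssim K^{-1/2-\delta}r^{a\delta/2}.$$
For $K=1$ the first bound alone implies this. Now sum over $r$.

*Second bound in (13).* Since $\nabla_y=D-\nabla_x$, it remains to estimate $P_KDA=\sum_rP_KU_r\beta'$. Here $\beta'=e^{-it\mathsf h}Df$ and $\|Df\|_2\lesssim1$. For fixed $\psi\in C_c^\infty(\mathbb R^3)$ and $L\ge1/r$, (7) and (9) give
$$\big\|(1+|z|^2/r^2)\,\psi(\mathsf p_x/L)U_r\beta'\big\|_{L^2_{t,x,y}}\lesssim r^{-a}\min(Lr^{1+a},r^{1+a/2})^{1/2}.$$
To handle the weight, commute it through $\psi(\mathsf p_x/L)$. This only differentiates $\psi$, produces factors $(Lr)^{-1}\le1$, and replaces $r^aU_r$ by other $r$-bumps. Hölder's inequality in $z$ now gives, for $s=1$ and $s=6/5$,
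$$\|\psi(\mathsf p_x/L)U_r\beta'\|_{L^2Z_s}\lesssim r^{3/s-3/2-a}\min(Lr^{1+a},r^{1+a/2})^{1/2}.\tag{15}$$

If $Kr\ge1$, take $L=K$ and $s=6/5$. A geometric mean with weights $1-2\delta$ and $2\delta$ gives
$$\|P_KU_r\beta'\|_{L^2Z}\lesssim\min\big(K^{1/2}r^{(3-a)/2},\,r^{-3(a-2)/4}\big)\le K^{1/2-\delta}r^{(3-a-a\delta)/2}.$$

If $Kr<1$, write $P_K=P_K\psi(r\mathsf p_x)$ with a fixed $\psi$. The norm of $P_K:Z_1\to Z$ is $O(K^{1/2})$. So (15) with $L=1/r$ and $s=1$ gives
$$\|P_KU_r\beta'\|_{L^2Z}\lesssim K^{1/2}r^{(3-a)/2}\le K^{1/2-\delta}r^{(3-a-a\delta)/2}.$$
By (6), $3-a-a\delta>0$. Summing over $r$ proves (13).

*Proof of (14).* We have $i\partial_tP_K\beta=\mathsf h_0P_K\beta+P_KA$. Apply (5) with $(\tilde q,\tilde m)=(2,6)$ and $3/m=(1+\delta)/2$:
$$\|P_K\beta\|_{L^qL^m}\lesssim K^{-1}+K^{-1/2-\delta}\lesssim K^{-1/2-\delta}.$$
Bernstein's inequality gives the $L^6$ bound. It also gives $\|P_K\beta\|_{L^qL^\infty}\lesssim K^{-\delta/2}$, which is summable. ∎

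Under (B) we may assume $3/2<p<2$. Write $V=V_1+V_2$ with $V_1\in L^p$ and $V_2\in L^\infty$. Set $m=2p'\in(4,6)$ and $q=4p/3>2$; this pair is admissible. Define $\|\phi\|_*=\|\phi\|_2+\|\phi\|_m$ for functions, and add $\|\phi\|_{Z_m}$ for kernels. By Sobolev's inequality, $\|\phi\|_*\lesssim\|\phi\|_{H^1}$.

**Proposition 3.** *Assume (B), and let $\beta=e^{-it\mathsf h}f$. Then*
$$\big\|\,\|\beta\|_*\big\|_{L^q_t}\lesssim\|f\|_2,\qquad\|\nabla_x\beta\|_{L^qL^m}+\|\beta\|_{L^qL^\infty}\lesssim\|f\|_{\mathcal Q}.\tag{16}$$

**Proof.** The first bound is Yajima's perturbation argument [7]. On an interval of length $T$,
$$\|V_1\beta\|_{L^{q'}Z_{m'}}\le T^{1-2/q}\|V_1\|_p\|\beta\|_{L^qZ_m},\qquad \|V_2\beta\|_{L^1L^2}\lesssim T\|f\|_2.$$
These norms are finite for $f\in H^1$. Insert them in (5), absorb for small $T$, iterate, and use density.

For the second bound, we show that $\nabla_x(\mathsf h+\lambda_0)^{-1/2}$ is bounded for the norm $\|\cdot\|_m$. Let $Y_s=L^m_xL^s_y$, $R_\lambda=(\mathsf h_0+\lambda)^{-1}$, and
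$$\nu_\lambda(g)=\lambda\|g\|_{Y_2}+\lambda^{1/2}\|\nabla_xg\|_{Y_2}+\lambda^{1/4}\|g\|_{Y_\infty}.$$
By Young's inequality, $\nabla_x^je^{-\tau\mathsf h_0}:Y_s\to Y_{\tilde s}$ has norm $O(\tau^{-j/2-\frac32(1/s-1/\tilde s)})$ for $s\le\tilde s$. Integrating against $e^{-\lambda\tau}$ gives
$$\nu_\lambda(R_\lambda g)\lesssim\lambda^{3/(2s)-3/4}\|g\|_{Y_s}\qquad(s=p,\,2).$$
Hence, for $\lambda\ge1$,
$$\nu_\lambda(R_\lambda Vg)\lesssim\lambda^{-\epsilon}\nu_\lambda(g),\qquad\epsilon=1-\tfrac3{2p}>0.$$
For large $\lambda$ the Neumann series for $(\mathsf h+\lambda)^{-1}$ converges in the form sense, and these bounds give
$$\big\|\nabla_x\big((\mathsf h+\lambda)^{-1}-R_\lambda\big)\big\|_{Y_2\to Y_2}\lesssim\lambda^{-1/2-\epsilon}.$$
Integrate against $\pi^{-1}(\lambda-\lambda_0)^{-1/2}d\lambda$ over $\lambda>\lambda_0$. It follows that $\nabla_x\big((\mathsf h+\lambda_0)^{-1/2}-(\mathsf h_0+\lambda_0)^{-1/2}\big)$ is bounded on $Y_2$. So is $\nabla_x(\mathsf h_0+\lambda_0)^{-1/2}$, by the Hilbert-space-valued Mikhlin theorem [11, Theorem 6.1.6].

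Applying the first bound in (16) to $(\mathsf h+\lambda_0)^{1/2}f$ now controls $\nabla_x\beta$. Sobolev's inequality gives the $L^\infty$ bound, since $m>3$. ∎

## 5. Multilinear estimates

A *free wave* is $e^{it\Delta}f$ with $\|f\|_{H^1}\le1$. A *pair wave* is $e^{-it\mathsf h}f$ with $f^T=-f$ and $\|f\|_{\mathcal Q}\le1$. By the free Strichartz estimates, free waves also satisfy the bounds in (14) and (16). Below, $\|\cdot\|$ is the operator norm on $L^2$.

**Proposition 4.** *Assume (A), (B) or (C). There is $\theta>0$ with the following property. Let $\phi_1,\phi_2,\phi_3$ be waves, the first two of the same kind. Put $g=\phi_1\phi_2^*$, and let $\beta$ be a pair wave. For $T\le1$, each of the following quantities has $L^1(0,T)$ norm $O(T^\theta)$:*

1. $\||V|*\rho_g\|_\infty$, $\ \|\mathcal V(g)\|$, $\ \|\mathcal V(g)\phi_3\|_{H^1_x}$;
2. $\|\Pi(\beta)M^{-1}\|$, $\ \|\Pi(\beta)\bar\phi_1\|_{H^1_x}$;
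3. $\|\mathcal V(g)\beta\|_{\mathcal Q}$, $\ \|\Pi(\beta)\bar g\|_{\mathcal Q}$.

**Proof.** *Part 1.* Let $b_j=\|\phi_j\|_{H^1_x}$ under (A), and $b_j=\|\phi_j\|_2+\|\phi_j\|_\infty$ otherwise. By Section 4, $b_j$ is bounded in $L^q(0,1)$ for some $q>2$. Pointwise, $|\rho_g|\le\underline\phi_1\underline\phi_2$ and
$$\underline{\mathcal V(g)\phi_3}\le\big(|V|*(\underline\phi_1\underline\phi_2)\big)\underline\phi_3+\big(|V|*(\underline\phi_2\underline\phi_3)\big)\underline\phi_1.\tag{17}$$
Under (A), use $\||V|*(uv)\|_\infty\lesssim\|u\|_2\|v\|_{H^1}$. Otherwise use $V\in L^1+L^\infty$ and Young's inequality. In either case $\||V|*\rho_g\|_\infty\lesssim b_1b_2$ and
$$\|\mathcal V(g)\phi_3\|_2\lesssim\|\phi_i\|_2\prod_{j\ne i}b_j\qquad(i=1,2,3).$$
This holds for arbitrary factors, so $\|\mathcal V(g)\|\lesssim b_1b_2$. The trilinear expression commutes with translations in $x$. Difference quotients therefore give $\|\mathcal V(g)\phi_3\|_{H^1_x}\lesssim\sum_{i<j}b_ib_j$. Hölder's inequality in time proves part 1.

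*Part 2.* Under (A), the Cauchy–Schwarz inequality gives
$$\|\Pi(\beta)\phi\|_2\lesssim\min\big(\|\beta\|_2\|\phi\|_{H^1_x},\ \|\beta\|_{H^1}\|\phi\|_2\big).$$
Under (B), (4) gives
$$\|\Pi(\beta)\phi\|_2\lesssim\|\beta\|_*\big(\|\phi\|_2+\|\phi\|_m\big).\tag{18}$$
In both cases, difference quotients justify the identity
$$\nabla_x(\Pi(\beta)\phi)=\Pi(D\beta)\phi+\Pi(\beta)\nabla_x\phi.$$
This proves part 2 under (A). Under (B), apply (16) to $\beta$, $D\beta$ and $\phi_1$.

Under (C), the contribution of $W$ is bounded because $W\beta\in L^\infty H^1$. Let $A=U\beta$. By (4), $\|AM^{-1}\|\lesssim\|A\|_Z$, which is bounded in $L^2_t$ by (13). Antisymmetry of $A$ gives
$$(A\bar\phi_1)(y)=-\sum_K\int(P_KA)(x,y)\,\overline{\tilde P_K\phi_1(x)}\,dx.$$
By (4), (13) and (14),
$$\int_0^T\|A\bar\phi_1\|_{H^1_x}\,dt\lesssim T^{1/2-1/q}\sum_KK^{1/2-\delta}K^{-(1+\delta)/2}\lesssim T^{1/2-1/q}.$$

*Part 3.* The $H^1(\mathbb R^6)$ norms are controlled by parts 1 and 2, since
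$$\|\nabla_y\mathcal V(g)\beta\|_2\le\|\mathcal V(g)\|\,\|\nabla_y\beta\|_2,\qquad\|\Pi(\beta)\bar g\|_{H^1}\lesssim\|\Pi(\beta)\bar\phi_1\|_{H^1_x}\|\phi_2\|_{H^1_x}.$$
It remains to bound the $L^2$ norms with weight $U(x-y)$ under (C). First,
$$\|U^{1/2}\Pi(\beta)\bar g\|_2\le\|U\|_1^{1/2}\|\phi_2\|_\infty\|\Pi(\beta)\bar\phi_1\|_2\lesssim b_2\|\Pi(\beta)M^{-1}\|.$$
The two factors on the right are bounded in $L^q_t$ and $L^2_t$, respectively.

Next, since $|V|\le U+C$,
$$|(\mathcal V(g)\beta)(x,y)|\lesssim b_1b_2\Big(|\beta(x,y)|+\|\beta(\cdot,y)\|_2+\int U(x-x')|\beta(x',y)|\,dx'\Big).$$
We have $U*U\lesssim|z|^{-a}\lesssim U+1$, because $U\in L^1$ and one of $|z'|$, $|z-z'|$ is at least $|z|/2$. By Cauchy–Schwarz,
$$\|U^{1/2}\mathcal V(g)\beta\|_2^2\lesssim(b_1b_2)^2\iint(U+1+U*U)(x-y)|\beta|^2\lesssim(b_1b_2)^2.$$
Hölder's inequality in time completes the proof. ∎

## 6. Local well-posedness

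The operators $S(t)(\eta,\alpha)=(e^{it\Delta}\eta e^{-it\Delta},e^{-it\mathsf h}\alpha)$ form a strongly continuous group of isometries of $\mathcal E$. Let $X_T\subset C([0,T],\mathcal E)$ be the Banach space of functions
$$\omega(t)=S(t)\omega_0+\int_0^tS(t-s)G(s)\,ds,\qquad\|\omega\|_{X_T}=\|\omega_0\|_{\mathcal E}+\|G\|_{L^1\mathcal E}.\tag{19}$$

We use the standard transference argument. By (19), the component $\alpha$ is a superposition of terms $1_{t\ge s}\beta(t)$, where $\beta$ is a pair wave. Likewise $\eta$ is a superposition of terms $1_{t\ge s}\phi_1(t)\phi_2(t)^*$ with free waves $\phi_1,\phi_2$; for this, take the singular value decomposition of $MAM$ for $A\in\mathcal Y$. The total weight of each superposition is $O(\|\omega\|_{X_T})$.

The expressions in Proposition 4 are continuous multilinear maps into $\mathcal B$ or $H^{-1}$, so they commute with these superpositions. Put $\gamma=\eta+\alpha\alpha^*$. Minkowski's inequality gives, for $\|\omega\|_{X_T}\le R$ and $T\le1$,
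$$\begin{aligned}&\int_0^T\||V|*\rho_\gamma\|_\infty+\|\mathcal V(\gamma)\|+\|\Pi(\alpha)M^{-1}\|\,dt\le C_RT^\theta,\\&\int_0^T\|\mathcal V(\gamma)\eta\|_{\mathcal Y}+\|\mathcal V(\gamma)\alpha\|_{\mathcal Q}+\|\Pi(\alpha)\bar\gamma\|_{\mathcal Q}\,dt\le C_RT^\theta.\end{aligned}\tag{20}$$
By multilinearity, each expression is also Lipschitz in $\omega$ on this ball, with constant $C_RT^\theta$.

The nonlinearity in (2) is
$$\mathcal N(\omega)=-i\big([\mathcal V(\gamma),\gamma]-\mathcal R\alpha^*+\alpha\mathcal R^*,\ \mathcal R\big).$$
Use (3), (20) and $\mathcal V(\gamma)\gamma=\mathcal V(\gamma)\eta+(\mathcal V(\gamma)\alpha)\alpha^*$. They show that on the ball of radius $R$, the map $\mathcal N:X_T\to L^1\mathcal E$ has size and Lipschitz constant at most $C_RT^\theta$. Take $R=\|\omega_0\|_{\mathcal E}+1$ and $T=T(R)$ small. The contraction principle gives a solution in $X_T$ of
$$\omega(t)=S(t)\omega_0+\int_0^tS(t-s)\mathcal N(\omega(s))\,ds,\tag{21}$$
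depending in a Lipschitz way on $\omega_0$. It defines a regular solution of (1).

Conversely, every regular solution satisfies (21), and so lies in $X_T$. For $\eta$, test (2) against smooth free waves. For $\alpha$, note that sums of products of $C_c^\infty$ functions are dense in $\mathcal Q$, because $V\in L^1_{\rm loc}$. The equation therefore holds in the dual space $\mathcal Q^*$, and Duhamel's formula follows.

The Lipschitz estimate on short intervals now gives uniqueness of regular solutions. Negative times follow from the symmetry $(\gamma,\alpha)(t)\mapsto(\bar\gamma,\bar\alpha)(-t)$.

### Proof of part 4 of the Theorem

Under (A), the bounds in Section 5 hold at each fixed time in terms of energy norms. So every solution is regular.

Assume (B), and let $\mathcal E^0=\mathfrak S_1\times\mathfrak S_2$. By (17) and $m=2p'$,
$$\|\mathcal V(\phi_1\phi_2^*)\phi_3\|_2\lesssim\prod_j\|\phi_j\|_*.$$
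Expand $\eta$ into rank-one operators. This inequality and (18) bound the $\mathcal E^0$ norm of every monomial of $\mathcal N$ by the product of the norms $\|\cdot\|_*$ of its factors. In particular, $\mathcal N:\mathcal E\to\mathcal E^0$ is continuous, so every solution satisfies (21) in $\mathcal E^0$.

Let $\omega,\omega'$ be solutions with the same initial value. Put $G=\mathcal N(\omega)-\mathcal N(\omega')$, so that
$$\omega-\omega'=\int_0^tS(t-s)G(s)\,ds.$$
Write $G$ as a sum of monomials, each containing one component of $\omega-\omega'$. Expand that component as above, now into linear evolutions of $L^2$-normalized data. The total weight is $O(\|G\|_{L^1\mathcal E^0})$.

At most two factors of each monomial are such evolutions. Their norms $\|\cdot\|_*$ are bounded in $L^q_t$ by (16). The other factors are bounded by Sobolev's inequality. Hence
$$\|G\|_{L^1([0,T],\mathcal E^0)}\le CT^{1-2/q}\|G\|_{L^1([0,T],\mathcal E^0)},$$
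and $G=0$ for small $T$. Thus, near each time, any solution coincides with the regular one. ∎

## 7. Conservation laws and global existence

Let $\omega\in X_T$ solve (21), with initial value corresponding to a state. Abbreviate $\mathcal V=\mathcal V(\gamma)$ and $\Pi=\Pi(\alpha)$. By (20), $\mathcal V$ and $\Pi M^{-1}$ are bounded for almost every $t$. Inner products are antilinear in the first argument.

### States and pure states

As in [1], equation (1) is $i\dot\Gamma=[F_0+B,\Gamma]$, where
$$F_0=\begin{pmatrix}-\Delta&0\\0&\Delta\end{pmatrix},\qquad B=\begin{pmatrix}\mathcal V&\Pi\\\Pi^*&-\bar{\mathcal V}\end{pmatrix}.$$
The operator $B$ is symmetric on $H^1$, and $\|BM^{-1}\|\in L^1_t$. Put $\Lambda=\Gamma-\Gamma^2$. Then $M\Lambda\in C([0,T],\mathfrak S_2)$. The product rule gives
$$i\dot\Lambda=[F_0,\Lambda]+B\Lambda-(B\Lambda)^*,\qquad B\Lambda\in L^1\mathfrak S_2.$$
So $e^{itF_0}\Lambda e^{-itF_0}$ is absolutely continuous in $\mathfrak S_2$.

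On self-adjoint Hilbert–Schmidt operators, the functionals $\operatorname{tr}\Lambda_\pm^2$ are squared distances to closed convex cones. They are therefore $C^1$, with gradients $\pm2\Lambda_\pm$. They are also unitarily invariant. Hence
$$\frac d{dt}\operatorname{tr}\Lambda_\pm^2=\pm4\operatorname{Im}\operatorname{tr}(\Lambda_\pm B\Lambda)=0.$$
For the last equality, compute the trace in an eigenbasis of $\Lambda$. Eigenvectors with nonzero eigenvalue lie in $H^1$, so every term is real.

Being a state means $\Lambda_-=0$, and being pure means $\Lambda=0$. Both properties are therefore preserved.

### Particle number

Since $\operatorname{tr}\gamma=\operatorname{tr}\eta+\|\alpha\|_2^2$, (21) gives
$$i\partial_t\operatorname{tr}\gamma=\operatorname{tr}[\mathcal V,\gamma]=0.$$

### Energy

We argue directly from the integral equation, in the spirit of Ozawa [12]. For $A\in\mathcal Y$ let $\tau(A)=\operatorname{tr}(|\mathsf p|A|\mathsf p|)$, and put $J(\gamma)=\frac12\operatorname{tr}(\mathcal V(\gamma)\gamma)$. Then
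$$E=\tau(\eta)+\tfrac12\langle\alpha,\mathsf h\alpha\rangle+J(\gamma).$$
Pairings involving $\mathsf h$ or $V$ are understood as forms on $\mathcal Q$. The first two terms are invariant under $S(t)$. So (21) and antisymmetry give
$$\begin{aligned}\partial_t\tau(\eta)&=-i\tau([\mathcal V,\gamma])-2\operatorname{Im}\langle\nabla_x\alpha,\nabla_x\mathcal R\rangle,\\ \tfrac12\partial_t\langle\alpha,\mathsf h\alpha\rangle&=2\operatorname{Im}\langle\nabla_x\alpha,\nabla_x\mathcal R\rangle+2\operatorname{Im}\langle V\alpha,\mathcal V\alpha-\Pi\bar\gamma\rangle.\end{aligned}\tag{22}$$

For an arbitrary element of $X_T$ with source $G=(G_1,G_2)$ in (19), we claim that, in time-integrated form,
$$\partial_tJ=i\tau([\mathcal V,\eta])+2\operatorname{Im}\langle\mathcal V\alpha,\mathsf h\alpha\rangle+\operatorname{tr}\mathcal V(G_1+G_2\alpha^*+\alpha G_2^*).\tag{23}$$
Both integrated sides are continuous on $X_T$, by the Lipschitz form of (20) and the boundedness of $\mathcal V:\mathcal Y\to\mathcal B$. So it suffices to check a dense set.

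Take $G$ continuous, and apply spectral cutoffs to $\omega_0$ and $G$: use $1_{|\mathsf p|\le R}$ on both sides of the first component, and $1_{\mathsf h\le R}$ on the second. Such elements are dense in $X_T$ and belong to $C^1([0,T],\mathcal E)$. For them, (23) is the chain rule $\partial_tJ=\operatorname{tr}(\mathcal V\dot\gamma)$ combined with cyclicity of the trace. This proves the claim.

For our solution, the last term of (23) is $-i\operatorname{tr}\mathcal V[\mathcal V,\gamma]=0$. The number $\langle\mathcal V\nabla_y\alpha,\nabla_y\alpha\rangle$ is real, and
$$2\operatorname{Im}\langle\nabla_x\mathcal V\alpha,\nabla_x\alpha\rangle=i\tau([\mathcal V,\alpha\alpha^*]).$$
Therefore
$$\partial_tJ=i\tau([\mathcal V,\gamma])-2\operatorname{Im}\langle V\alpha,\mathcal V\alpha\rangle.$$
Adding (22) leaves $\partial_tE=-2\operatorname{Im}\langle V\alpha,\Pi\bar\gamma\rangle$.

Diagonalize $\gamma=\sum_j\lambda_j|e_j\rangle\langle e_j|$ with $\lambda_j>0$. Then
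$$\langle V\alpha,\Pi\bar\gamma\rangle=\sum_j\lambda_j\|\Pi\bar e_j\|_2^2\in\mathbb R.$$
Fubini's theorem applies for almost every $t$. Indeed, by Cauchy–Schwarz, the corresponding sum of integrals of absolute values is at most
$$\||V|^{1/2}\alpha\|_2\,\||V|*\rho_\gamma\|_\infty^{1/2}\,\|\Pi M^{-1}\|\,\|\gamma\|_{\mathcal Y}^{1/2},$$
which is finite by (20). Thus $E$ is conserved.

### Global existence

For a state, $\alpha\alpha^*\le\gamma$ and $|\gamma(x,y)|^2\le\rho_\gamma(x)\rho_\gamma(y)$. From $V_-\le-\epsilon\Delta+C_\epsilon$ we get
$$\iint V_-(x-y)\big(\rho_\gamma(x)\rho_\gamma(y)+|\alpha|^2\big)\le(\operatorname{tr}\gamma+1)\big(\epsilon\,\tau(\gamma)+C_\epsilon\operatorname{tr}\gamma\big).$$
Choosing $\epsilon=(\operatorname{tr}\gamma+1)^{-1}$ gives
$$E\ge\tfrac12\tau(\gamma)+\tfrac12\iint V_+(x-y)|\alpha|^2-C',$$
where $C'$ depends only on $V$ and an upper bound for $\operatorname{tr}\gamma$. Also $\|\alpha\|_{H^1}^2\le2\|\gamma\|_{\mathcal Y}$ and $\|\gamma\|_{\mathcal Y}=\tau(\gamma)+\operatorname{tr}\gamma$.

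The conservation laws therefore bound $\|(\gamma,\alpha)(t)\|_{\mathcal E}$ in terms of the initial norm alone. The local construction can be iterated with a fixed time step in both directions, which gives a global regular solution. Iterating the local Lipschitz estimate gives part 3. This completes the proof of the Theorem. ∎
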